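\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title{Frog model with heavy-tailed occupation numbers: from linear spread to explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the continuous-time frog model on $\ZZ^d$ with an i.i.d.\ number $\eta$ of frogs per site. It is shown that the spread is linear if and only if $\int_1^\infty (y^d\,\PP(\log\eta>y))^{2/(d+1)}\,dy/y<\infty$. This closes, in every dimension, the gap between the conditions of Bezborodov and Krueger. When $\PP(\log\eta>y)\sim\lambda y^{-d}(\log y)^\beta$ with $-(d+1)/2<\beta<d$, the logarithm of the speed at time $t$ is of order $(\log t)^{(d+1+2\beta)/(3d+1)}$. For $\beta=d$, explosion sets in at a positive and finite critical value of $\lambda$. On $\ZZ$ this value is $1$, and below it the front is at distance $t^{1/(1-\sqrt\lambda)+o(1)}$.
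\end{abstract}

\maketitle

\section{Introduction}

The frog model describes an infection, or a combustion front, moving through a population at rest. Each site $x\in\ZZ^d$, $d\ge1$, initially holds $\eta(x)$ sleeping frogs. Those at the origin are woken at time zero. An active frog performs a continuous-time simple random walk with jump rate one and wakes all the frogs at every site it visits. The $\eta(x)$ are independent copies of a variable $\eta$ with law $\mu$ on $\{0,1,2,\dots\}$, and $\mu(0)<1$.

To be precise, attach to each site $x$ an infinite sequence of independent walks started at $x$. Let $\tau(x,y)\in[0,\infty]$ be the first time at which one of the first $\eta(x)$ of them visits $y$. A \emph{chain} is a sequence $x_0,\dots,x_l$ of distinct sites, and its \emph{duration} is $\sum_i\tau(x_{i-1},x_i)$. The passage time $T(x,y)$ is the infimum of the durations of the chains from $x$ to $y$. It satisfies the triangle inequality. Put
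\[
T_n=\inf_{|x|\ge n}T(0,x),\qquad R_t=\sup\{|x|:T(0,x)\le t\}.
\]
The spread is \emph{linear} if $\limsup R_t/t$ is almost surely bounded by a constant. The process \emph{explodes} if $\lim T_n<\infty$, that is, if infinitely many sites are visited in finite time. Our aim is to find how the growth of $R_t$ depends on the tail
\[
H(y)=\PP(\log\eta>y).
\]

{\bf Literature review:}

In discrete time the spread cannot be faster than linear, and shape theorems were proved in \cite{AMP,AMPR}. The shape theorem in continuous time, with one frog per site, is in \cite{RS}. Deijfen, Hirscher and Lopes \cite{DHL} asked whether a very heavy tail can make the continuous-time model superlinear. Bezborodov, Di Persio and Krueger \cite{BDK} showed that it can even explode. This left the problem of deciding which laws produce which behaviour.

Bezborodov and Krueger \cite[Theorem 1.2]{BK} proved that the spread is linear if $\sum_mH(m)^{1/d}<\infty$. They proved that it is not linear if $\sum_m\prod_{n\le m}\mu([0,B^n])<\infty$ for every $B>1$, or if $\sum_n\mu([B^{n\log^2n},\infty))=\infty$ for some $B>1$. The last two conditions come from dimension one, and both force $\EE\log^+\eta=\infty$. For $d\ge2$ these results leave open all the tails $H(y)\sim y^{-a}$ with $1\le a\le d$, and a gap remains for $d=1$ too. Bezborodov, Di Persio and Kuchling \cite{BDKu} gave conditions for and against explosion on $\ZZ$. For example, there is explosion if $H(y)=y^{-a}$ with $a<1$, and none if $\log\eta=Z\log Z$ with $\EE Z<\infty$. Their conditions do not identify the threshold.

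The proof of linear spread in \cite{BK} follows an idea of Gou\'er\'e and Marchand \cite{GM}. Each site is given the radius within which it allows fast travel, and Martin's bound for greedy lattice animals \cite{Martin} is applied to these radii. We use the same radii. For greedy animals and last passage percolation, Ganguly, Ginsburg and Nam \cite{GGN} obtained lower bounds by collecting weights in thin cylinders at many scales. The sharp condition for linear growth in those models was recently found by Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2}. The cylinder geometry below, and the exponent it produces, belong to that line of work, and the sufficiency half of our first theorem is close to \cite{BSV2}. Rewards in those models add up over the scales. For frogs the savings multiply, and the radii themselves depend on the speed to be attained.

{\bf Main contributions:}

Our view of population as a budget echoes the analysis of branching random walks with infinite progeny mean by Ray, Hazra, Roy and Soulier \cite[Section 4]{RHRS}. There the logarithm of a huge population acts as a budget that can be exchanged for atypical light-tailed displacements. Spending more of it in one generation leaves fewer candidates for the next. One bound follows from a nested selection with prescribed spending. The other follows by classifying all trajectories, inductively over the generations, and an optimization makes the two meet.

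For frogs, a flight of length $r$ at speed $e^u$ costs about $ru$ units of $\log\eta$. Spending more on speed shortens the flight and leaves fewer large colonies within reach. Our main bounds are also inductive, with geometric length scales in the role of generations.

In Section~\ref{sec:general} we prove, with no assumption on $\mu$, that the spread is linear if and only if $I(\infty)<\infty$, where
\begin{equation}\label{eq:I}
I(n)=\int_1^n\bigl(y^dH(y)\bigr)^{2/(d+1)}\,\frac{dy}{y}.
\end{equation}
In Section~\ref{sec:speed} we show that, under a regularity condition, the same integral gives the speed in the superlinear case: $\log(n/T_n)$ is of order $I(n)^{(d+1)/(3d+1)}$. Section~\ref{sec:line} finds the exact constant in dimension one, and Section~\ref{sec:explosion} locates the explosion threshold in every dimension.

For $H(y)\sim\lambda y^{-d}(\log y)^\beta$ the results are as follows. Here $0<\lambda_c(d)<\infty$ and $\lambda_c(1)=1$.
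\[
\begin{array}{l|l}
\beta<-(d+1)/2 & \text{linear spread}\\[2pt]
\beta=-(d+1)/2 & R_t/t\to\infty,\ \text{no explosion}\\[2pt]
-(d+1)/2<\beta<d & \log(R_t/t)\asymp(\log t)^{(d+1+2\beta)/(3d+1)}\\[2pt]
\beta=d,\ \lambda<\lambda_c(d) & \text{no explosion, and } R_t=t^{1/(1-\sqrt\lambda)+o(1)}\text{ if }d=1\\[2pt]
\beta=d,\ \lambda>\lambda_c(d),\text{ or }\beta>d & \text{explosion}
\end{array}
\]
We do not compute $\lambda_c(d)$ for $d\ge2$, and we do not decide whether explosion occurs at $\lambda=\lambda_c(d)$.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm, and
\[
s=\frac2{d+1},\qquad q=ds,\qquad b=2+\log(2d).
\]
The letters $c,C$ denote positive constants that may change from line to line. Limit statements about $T_n$ and $R_t$ are understood conditionally on $\eta(0)\ge1$, while $\PP$ always denotes the unconditioned law. A site $x$ is \emph{occupied} if $\eta(x)\ge1$.

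\section{Passage times in the frog model}

We first recall the one estimate on the frog model that we take from the literature.

\begin{theorem}[{\cite[Section 2]{AMPR}}]\label{thm:ampr}
There are $c,C>0$, depending on $d$ and $\mu$, such that
\[
\PP\bigl(T(0,x)>t,\ \eta(0)\ge1\bigr)\le C\exp(-t^c)\qquad\text{for all }x\in\ZZ^d,\ t\ge C|x|^4.
\]
\end{theorem}

This is proved in \cite{AMPR} for discrete time. To pass to continuous time, apply it to the jump chains of the walks. Given the jump chains, a chain that uses at most $t/2$ jumps has a duration which is a sum of at most $t/2$ independent standard exponential variables. This sum exceeds $t$ with probability at most $e^{-ct}$. In particular, almost surely $T(x,y)<\infty$ for all occupied $x$ and all $y$.

The next lemma gives the rate at which population is exchanged for distance and speed.

\begin{lemma}\label{lem:flight}
\begin{enumerate}[(a),leftmargin=*]
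\item Let $\ell\ge1$. A frog makes $\ell$ jumps by time $t$ with probability at most $(et/\ell)^\ell$. It visits a given site at $\ell^1$ distance $\ell$ by time $t$ with probability at least $e^{-t}(t/(2d\ell))^\ell$.
\item Let $r\ge1$, $w\ge0$, $|x-y|_1\le r$ and $\log N\ge r(w+b)$. The probability that none of $N$ frogs started at $x$ visits $y$ by time $re^{-w}$ is at most $\exp(-e^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first probability is at most $t^\ell/\ell!$. The second is at least $e^{-t}t^\ell(2d)^{-\ell}/\ell!$, by following a fixed shortest path. In (b), each frog therefore succeeds with probability at least $e^{-r}(e^{-w}/(2d))^r=e^{-r(w+b-1)}$.
\end{proof}

Let $\cC(m,t)$ be the event that there is a chain $x_0,\dots,x_l$ of duration at most $t$ with $|x_0|\le m/2$, $|x_l|\ge m$ and $|x_i|<m$ for $i<l$. The following lemma, proved in Section~\ref{sec:appendix}, turns weak bounds on such crossings into strong bounds on $T_n$.

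\begin{lemma}\label{lem:annuli}
Let $J\ge2$ be an integer, $m_0\ge1$, $m_j=2^{jJ}m_0$ and $n=m_J$. Suppose that for $1\le j\le J$,
\[
\PP(\cC(m_j,t))\le1-p,\qquad \PP\bigl(\tau(0,y)\le t\text{ for some }|y|\ge m_j/4\bigr)\le Am_j^{-d}.
\]
Then $\PP(T_n<t)\le(1-p)^J+3^dAJ2^{-J}$.
\end{lemma}

\section{Frog model with arbitrary tails}\label{sec:general}

In this section we assume only that $\mu(0)<1$. Recall the integral \eqref{eq:I}.

\begin{theorem}\label{thm:linear}
Let $d\ge1$. If $I(\infty)<\infty$, the spread is linear. If $I(\infty)=\infty$, then $R_t/t\to\infty$ almost surely.
\end{theorem}

\paragraph{\bf Comments and examples}
For $d=1$ the criterion is $\EE\log^+\eta<\infty$. For $H(y)\sim y^{-a}$ the spread is linear exactly when $a>d$. For $H(y)\asymp y^{-d}(\log y)^\beta$ it is linear exactly when $\beta<-(d+1)/2$. Thus for $d\ge2$ the condition $\EE(\log^+\eta)^d<\infty$ is not sufficient, and the condition $\sum_m H(m)^{1/d}<\infty$ is not necessary.

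\medskip

The theorem will follow from two quantitative bounds and their proofs. For $u\ge1$ put
\begin{equation}\label{eq:Lambda}
\Lambda(u,n)=\int_1^n\bigl(1\wedge r^dH(ur)\bigr)^s\,\frac{dr}r .
\end{equation}
Roughly, if flights are made at speed $e^u$, then $\Lambda(u,n)$ is the order of minus the logarithm of the fraction of the journey that flights do not cover.

\begin{proposition}\label{prop:upper}
There are $c,C>0$, depending on $d$ and $\mu$, such that for all $u\ge1$ and all integers $n\ge1$,
\[
\EE[T_n;\,\eta(0)\ge1]\le Cn\exp\bigl(-c\min\{u,\Lambda(u,n)\}\bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
There are $\varepsilon_0\in(0,1)$ and $u_0,C_*\ge1$, depending only on $d$, with the following property. Suppose that
\begin{equation}\label{eq:sparse}
u\ge u_0\quad\text{and}\quad r^dH(ur)\le\varepsilon_0\ \text{ for }1\le r\le n.
\end{equation}
Then for every integer $J\ge2$ with $2^{J^2}\le\sqrt n$,
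\[
\PP\Bigl(T_n<n\,2^{-J^2}e^{-C_*(u+\Lambda(u,n))}\Bigr)\le C_*J2^{-J}.
\]
\end{proposition}

We begin with the upper bound on passage times. It uses a construction in which colonies of different sizes are independent. Give each site $x$ an independent rate-one Poisson process of \emph{marks} on $(0,\infty)$, with first point $E_x$, and put
\[
\eta(x)=\min\{m\in\{0,1,\dots\}:\PP(\eta>m)\le1-e^{-E_x}\}.
\]
Then $\eta(x)$ has law $\mu$. Since $1-e^{-E_x}<E_x$, for every $a\ge0$,
\begin{equation}\label{eq:marks}
x\text{ has a mark in }(0,\PP(\eta>a)]\quad\Longrightarrow\quad\eta(x)>a.
\end{equation}
Let $p_*=\PP(\eta>0)$, and call $x$ a \emph{base site} if it has a mark in $(p_*/2,p_*]$. Let $T^\circ\ge T$ be the passage time when each base site keeps its first frog and all other frogs are removed. For $x\in\RR^d$ let $x^*$ be the nearest base site, with ties broken lexicographically. The next lemma is proved in Section~\ref{sec:appendix}.

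\begin{lemma}\label{lem:base}
There is $C_0\ge1$ such that for all $x,y\in\RR^d$ and $z\in\ZZ^d$,
\[
\bigl(\EE\,T^\circ(x^*,y^*)^2\bigr)^{1/2}\le C_0(1+|x-y|),\qquad \EE\,T^\circ(z^*,z)\le C_0,\qquad \EE[T(0,0^*);\,\eta(0)\ge1]\le C_0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
At each scale we cut the journey into pieces just long enough that a large colony can be found with a small detour. One flight from that colony saves more time than the detour costs.

We may assume that $u\ge b$ and that $n$ exceeds a fixed constant, since otherwise Lemma~\ref{lem:base} suffices. Let $B\ge8$, depending only on $d$, be chosen below. Set
\[
r_k=B^k,\qquad h_k=\frac{r_k}{2\sqrt d},\qquad p_k=r_k^{-d}\wedge H(ur_k),\qquad \pi_k=p_k-p_{k+1}.
\]
Let $k_0$ be a large integer, not depending on $u$ or $n$, with $r_{k_0}^{-d}\le p_*/2$ and $h_{k_0-1}\ge1$. For $k\ge k_0$, a \emph{$k$-site} is a site with a mark in $(p_{k+1},p_k]$. By \eqref{eq:marks} it holds at least $\lceil e^{ur_k}\rceil$ frogs.

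Let $T^{(k)}\ge T$ be the passage time when we keep only the first frog of each base site and the first $\lceil e^{ur_j}\rceil$ frogs of each $j$-site, $k_0\le j\le k$. Thus $T^{(k_0-1)}=T^\circ$. The set of $k$-sites is independent of the base sites, the $j$-sites with $j<k$, and the walks, taken together.

The function $f_k(x,y)=\EE\,T^{(k)}(x^*,y^*)$ satisfies the triangle inequality and is non-increasing in $k$. We shall construct numbers $\sigma_k\in[\sigma_{k-1}/2,\sigma_{k-1}]$ such that
\begin{equation}\label{eq:induction}
f_k(x,y)\le\sigma_k(|x-y|+h_k)\qquad\text{for all }x,y\in\RR^d.
\end{equation}
Lemma~\ref{lem:base} starts the induction with $\sigma_{k_0-1}=C_0$. Assume \eqref{eq:induction} for $k-1$, and write $\sigma=\sigma_{k-1}$ and $h=h_k$. If $\pi_k=0$ we take $\sigma_k=\sigma$. Otherwise let
\[
L=4h(\pi_kh^d)^{-s}\ge4h,
\]
and consider first $y=x+L\omega$ with $|\omega|=1$.

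If $k_0$ is large, the cylinder
\[
\bigl\{x+a\omega+w:\ L/4\le a\le L/2,\ w\perp\omega,\ |w|\le\tfrac14\sqrt{hL}\bigr\}
\]
contains at least $cL(hL)^{(d-1)/2}\ge c/\pi_k$ sites, with $c=c(d)$. So it contains a $k$-site with probability at least some $c_1=c_1(d)\in(0,1)$. We fix $B=8/c_1$.

Condition on the set of $k$-sites, and suppose that it meets the cylinder. Pick a $k$-site $z=x+a\omega+w$ there and put $z'=z+h\omega$. Both $a$ and $L-a-h$ are at least $L/4$, so
\begin{equation}\label{eq:detour}
|z-x|+|y-z'|\le L-h+4|w|^2/L\le L-3h/4 .
\end{equation}
Let $F$ be the event that none of the first $\lceil e^{ur_k}\rceil$ frogs at $z$ visits $(z')^*$ within time $r_ke^{b-u}$. If $|(z')^*-z'|\le h$, then $|(z')^*-z|_1\le r_k$. Hence $\PP(F)\le Ce^{-ch}+\exp(-e^{r_k})$ by Lemma~\ref{lem:flight}(b). Moreover,
\[
T^{(k)}(z^*,(z')^*)\le T^\circ(z^*,z)+r_ke^{b-u}+T^\circ(z^*,(z')^*)\mathbf 1_F .
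\]
By Lemma~\ref{lem:base} and the Cauchy--Schwarz inequality, the right side has conditional mean at most $C_1(1+he^{-u})$, where $C_1$ does not depend on $k_0$, $k$ or $u$.

We take $k_0$ so large that $h_{k_0}\ge8C_1$. Then $\sigma h\ge8C_1$, because $\sigma_{k-1}h_k$ increases with $k$. If $\sigma<8C_1e^{-u}$, we again take $\sigma_k=\sigma$. In the remaining case $C_1(1+he^{-u})\le\sigma h/4$. Apply the induction hypothesis to the pairs $(x,z)$ and $(z',y)$. By \eqref{eq:detour}, the conditional mean of $T^{(k)}(x^*,y^*)$ is at most
\[
\sigma(L-3h/4+2h/B)+\sigma h/4\le\sigma(L-h/4).
\]
If the cylinder contains no $k$-site, the conditional mean is at most $\sigma(L+h/B)$. Averaging gives
\[
f_k(x,y)\le\sigma(L-c_1h/8)=\sigma(1-\delta_k)L,\qquad \delta_k:=\frac{c_1}{32}(\pi_kh_k^d)^s .
\]
Put $\sigma_k=\sigma(1-\delta_k)$. For general $x,y$, cut the segment between them into pieces of length $L$ and one shorter piece, and use the induction hypothesis on the shorter piece. We get
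\[
f_k(x,y)\le\sigma_k|x-y|+\sigma(\delta_kL+h/B)\le\sigma_k|x-y|+\sigma h/4,
\]
which proves \eqref{eq:induction}.

Let $K\ge k_0$ be the largest integer with $r_K\le n$. The construction gives
\[
\sigma_K\le\max\Bigl\{8C_1e^{-u},\ C_0\exp\Bigl(-\sum_{k=k_0}^K\delta_k\Bigr)\Bigr\}.
\]
Put $\alpha_k=(r_k^dp_k)^s\le1$. Since $s\le1$, we have $(r_k^d\pi_k)^s\ge\alpha_k-B^{-q}\alpha_{k+1}$. Also $(1\wedge r^dH(ur))^s\le B^q\alpha_k$ for $r\in[r_k,r_{k+1}]$. Therefore $\sum_{k=k_0}^K\delta_k\ge c\Lambda(u,n)-C$. With $e_1$ the first coordinate vector,
\begin{equation}\label{eq:star}
\EE\,T(0^*,(ne_1)^*)\le2\sigma_Kn\le Cn\exp\bigl(-c\min\{u,\Lambda(u,n)\}\bigr).
\end{equation}
Finally,
\begin{equation}\label{eq:ends}
T_n\le T(0,0^*)+T(0^*,(ne_1)^*)+T^\circ((ne_1)^*,ne_1).
\end{equation}
Lemma~\ref{lem:base} and the inequality $\sigma_Kn\ge\sigma_Kh_K\ge1$ complete the proof.
\end{proof}

We turn to the lower bound, for which we compare the frogs with a model in which fast flights are free. Let $(\rho_z)_{z\in\ZZ^d}$ be i.i.d.\ non-negative integers. An \emph{itinerary} from $x\in\RR^d$ to $y\in\RR^d$ is a list $w_1,\dots,w_N$ of distinct sites, $N\ge0$. With $w_{N+1}=y$, its \emph{cost} is
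\[
|w_1-x|+\sum_{i=1}^N\bigl(|w_{i+1}-w_i|-\rho_{w_i}\bigr)_+ .
\]
Let $r_k=B^k$ for a new constant $B$. Let $D_k(x,y)$ be the infimum of the costs of the itineraries whose sites all have $\rho<r_k$. The next lemma says that admitting one more scale shrinks distances by a controlled factor, up to an error of the size of that scale.

\begin{lemma}\label{lem:static}
There are $B\ge2$ and $C_2$, depending only on $d$, with the following property. Put
\[
\varepsilon_k=r_k^d\,\PP(\rho_0\ge r_{k-1}),\qquad \gamma_k=C_2\varepsilon_k^s,\qquad \kappa_k=\prod_{j=1}^k(1+\gamma_j),
\]
and
\[
\Delta_k^r(x,y)=\sup\bigl\{|x'-y'|-\kappa_kD_k(x',y'):\ |x'-x|\le r,\ |y'-y|\le r\bigr\}.
\]
If $k\ge0$ and $\gamma_1,\dots,\gamma_k\le1$, then $\PP(\Delta_k^{r_k}(x,y)>tr_k)\le e^{10-t}$ for all $x,y\in\RR^d$ and $t\ge0$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ holds because $D_0$ is the Euclidean distance. Assume the claim for $k-1$, and write $r=r_k$ and $\gamma=\gamma_k$. A ball of radius $r$ is covered by at most $(3B)^d$ balls of radius $r_{k-1}$. So, for a large enough $B$,
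\begin{equation}\label{eq:coarse}
\PP(\Delta_{k-1}^r(x,y)>jr)\le(3B)^{2d}e^{10-Bj}\le e^{-4j}\qquad\text{for all }x,y\text{ and }j\ge1 .
\end{equation}

Suppose that $\Delta_k^r(x,y)>tr$, and take an itinerary from $x'$ to $y'$ that witnesses this. Let $z_1,\dots,z_m$ be its sites with $\rho\ge r_{k-1}$, in order, and put $z_0=x$, $z_{m+1}=y$. Cut the itinerary at each of $z_1,\dots,z_m$, and restart it where the free part of the segment leaving that site ends. This gives itineraries numbered $0,\dots,m$, whose costs add up to the original cost. They use disjoint sets of sites, all with $\rho<r_{k-1}$. The $i$th one runs from a point within distance $r$ of $z_i$ to a point within distance $r$ of $z_{i+1}$.

Let $g_i$ be the distance between the endpoints of the $i$th piece minus $\kappa_{k-1}$ times its cost. Let $j_i\ge0$ be the least integer with $g_i\le(j_i+1)r$. Then $\kappa_{k-1}$ times the cost of the piece is at least $|z_{i+1}-z_i|-(j_i+3)r$. Choose a unit vector $\omega$ with $\omega\cdot(y-x)=|y-x|$, and put $\psi(w)=(1+\gamma)|w|-\omega\cdot w\ge0$. Since $|x'-y'|\le|x-y|+2r$ and $\gamma\le1$, we obtain
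\begin{equation}\label{eq:class}
t<2+\sum_{i=0}^m\bigl(2j_i+6-\psi(z_{i+1}-z_i)/r\bigr).
\end{equation}

Fix $m$, $(z_i)$ and $(j_i)$. The events $\{\rho_{z_i}\ge r_{k-1}\}$ for $1\le i\le m$, and $\{\Delta^r_{k-1}(z_i,z_{i+1})>j_ir\}$ for those $i$ with $j_i\ge1$, are forced by the values of $\rho\wedge r$ on disjoint finite sets of sites. By the van den Berg--Kesten--Reimer inequality \cite{Reimer}, the probability of such a disjoint occurrence in a finite product space is at most the product of the probabilities. We apply it in a finite box and let the box grow. By \eqref{eq:coarse}, the probability is at most $(\varepsilon_kr^{-d})^m\prod_ie^{-4j_i}$.

Multiply this bound by the exponential of the right side of \eqref{eq:class} minus $t$, which is at least $1$, and sum over $m$, $(z_i)$ and $(j_i)$. We drop the last $\psi$ term and use $\sum_{j\ge0}e^{6-2j}\le e^7$. This gives
\[
\PP(\Delta_k^r(x,y)>tr)\le e^{9-t}\sum_{m\ge0}\bigl(e^7\varepsilon_kr^{-d}\Psi\bigr)^m,\qquad \Psi=\sup_{w\in\RR^d}\sum_{z\in\ZZ^d}e^{-\psi(z-w)/r}.
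\]
If $\varepsilon_k=0$, only the term $m=0$ is present. Otherwise we use that $\psi$ is $3$-Lipschitz and $r\ge1$, and pass to polar coordinates:
\[
\Psi\le Cr^d\int_{\RR^d}e^{-\psi(w)}\,dw=C(d-1)!\,r^d\int_{S^{d-1}}\frac{d\xi}{(\gamma+1-\omega\cdot\xi)^d}\le C'r^d\gamma^{-(d+1)/2}.
\]
The last inequality is clear for $d=1$. For $d\ge2$ it follows by comparison with $\int_0^\infty\phi^{d-2}(\gamma+\phi^2)^{-d}\,d\phi$. Thus $e^7\varepsilon_kr^{-d}\Psi\le e^7C'C_2^{-(d+1)/2}\le1/2$ for a large enough $C_2$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
All constants in this proof depend only on $d$. Let $v=e^{2u+1}$. Let $\rho_x$ be the largest $\ell\ge1$ such that some frog at $x$ makes $\ell$ jumps within time $\ell/v$, and $\rho_x=0$ if there is none. Then
\begin{equation}\label{eq:free}
v\,\tau(x,y)\ge(|y-x|-\rho_x)_+ .
\end{equation}
By Lemma~\ref{lem:flight}(a), for real $r\ge1$,
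\begin{equation}\label{eq:rhotail}
\PP(\rho_0\ge r)\le H(ur)+e^{ur}\sum_{\ell\ge r}e^{-2u\ell}\le H(ur)+2e^{-ur}.
\end{equation}
Given $\varepsilon_0$, choose $u_0$ so that \eqref{eq:sparse} implies $r^d\PP(\rho_0\ge r)\le2\varepsilon_0$ for $1\le r\le n$. If $\varepsilon_0$ is small, then $\gamma_k\le1$ whenever $r_k\le n$. By \eqref{eq:rhotail} and the monotonicity of $H$,
\begin{equation}\label{eq:sumeps}
\sum_{k\ge1:\,r_k\le n}\varepsilon_k^s\le C(1+\Lambda(u,n)).
\end{equation}
Hence $\kappa_k\le\kappa:=\exp(C(1+\Lambda(u,n)))$ for these $k$.

Suppose that $\cC(m,t)$ occurs with $t\le m/(4v\kappa)$, and that $\rho_x<r_k\le n$ for all $|x|<m$. Let $y$ be the point where the last segment of the crossing chain meets the sphere of radius $m$. By \eqref{eq:free}, $|x_0-y|-\kappa_kD_k(x_0,y)\ge m/4$. Cover the ball of radius $m$ by at most $(1+2m/r_k)^d$ balls of radius $r_k$, and apply Lemma~\ref{lem:static} to each pair of them. For such $t$ and $k$ we obtain
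\begin{equation}\label{eq:cross}
\PP\Bigl(\cC(m,t),\ \max_{|x|<m}\rho_x<r_k\Bigr)\le Ce^{-m/(6r_k)} .
\end{equation}

Let $M\ge4$ and $M\le m\le n$, and choose $k\ge0$ with $Mr_k\le m<Mr_{k+1}$. Then
\[
\PP(\cC(m,t))\le Ce^{-M/6}+2(3MB)^d\varepsilon_0\le\tfrac12,
\]
if we first fix $M$ large and then $\varepsilon_0$ small. Also, if $\tau(0,y)\le t$ for some $|y|\ge m/4$, then $\rho_0\ge m/4$. This has probability at most $2\cdot4^dm^{-d}$.

Now apply Lemma~\ref{lem:annuli} with $m_0=n2^{-J^2}\ge2^{J^2}$ and $t=m_0/(4v\kappa)$. This proves the claim when $2^{J^2}\ge M$. For the finitely many other values of $J$ the claim is trivial once $C_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, linear spread]
Let $I(\infty)<\infty$. Since $H$ is monotone, $y^dH(y)$ is bounded. So for a large fixed $u$, condition \eqref{eq:sparse} holds with $n=\infty$, and $\Lambda(u,\infty)<\infty$. We keep the notation of the last proof, with $n=\infty$.

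Suppose that $d\ge2$, so that $s<1$. Put $t=m/(4v\kappa)$. The event $\{T_m<t\}$ implies $\cC(m,t)$. Split it according to the least $k$ with $\max_{|x|<m}\rho_x<r_k$. By \eqref{eq:cross},
\begin{align*}
\PP(T_m<t)&\le Ce^{-m/6}+C\sum_{k\ge1}\min\bigl\{(m/r_k)^d\varepsilon_k,\ e^{-m/(6r_k)}\bigr\}\\
&\le Ce^{-m/6}+C\sum_{k\ge1}\varepsilon_k^s\,(m/r_k)^q\,e^{-(1-s)m/(6r_k)}.
\end{align*}
The sum over $m=2^j$ is at most $C+C\sum_k\varepsilon_k^s$, which is finite by \eqref{eq:sumeps}. The Borel--Cantelli lemma and the monotonicity of $T_m$ give $\liminf T_m/m\ge1/(8v\kappa)$.

For $d=1$ this half of the theorem is in \cite{BK}. Indeed, \eqref{eq:rhotail} gives $\EE\rho_0\le1/4$ for large $u$, and \eqref{eq:free} gives $vT_m\ge m-\sum_{|x|<m}\rho_x$. The strong law of large numbers finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, superlinear spread]
Let $I(\infty)=\infty$. We claim that $\Lambda(u,\infty)=\infty$ for every $u$. If $r^dH(ur)\le1$ for all large $r$, this follows by a change of variables. Otherwise there are arbitrarily large $r$ for which $[r/2,r]$ contributes at least $2^{-q}\log2$ to \eqref{eq:Lambda}.

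Letting $n\to\infty$ and then $u\to\infty$ in \eqref{eq:star}, we get $\EE\,T(0^*,(ne_1)^*)/n\to0$. The array $T((me_1)^*,(ne_1)^*)$ is stationary, subadditive, non-negative and integrable. By Kingman's subadditive ergodic theorem, $T(0^*,(ne_1)^*)/n\to0$ almost surely. In \eqref{eq:ends} the first term is finite. The last term has a fixed integrable law, so it is almost surely $o(n)$. Hence $T_n/n\to0$, and so $R_t/t\to\infty$.
\end{proof}

\section{Speed of the superlinear frog model}\label{sec:speed}

The two propositions suggest that the best choice of $u$ is the one for which $u$ and $\Lambda(u,n)\approx u^{-q}I(n)$ are comparable. Accordingly we put
\[
U(n)=I(n)^{1/(q+1)}=I(n)^{(d+1)/(3d+1)}.
\]

\begin{assumption}\label{ass:speed}
The tail $H$ has the following properties.
\begin{enumerate}[leftmargin=*,label=(S\arabic*)]
\item $I(\infty)=\infty$.
\item\label{S2} There is a constant $A$ such that $yH(y)^{1/d}\le AU(y)$ for all large $y$.
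\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:speed}
Under Assumption~\ref{ass:speed} there are $c,C>0$ such that
\[
cU(n)\le\log(n/T_n)\le CU(n)
\]
with probability tending to one. If $U(n)/(\log\log n)^2\to\infty$, then almost surely this holds for all large $n$.
\end{theorem}

\begin{example}
Let $H(y)\asymp y^{-d}(\log y)^\beta$ with $-(d+1)/2<\beta<d$. Then $U(n)\asymp(\log n)^\chi$, where $\chi=(d+1+2\beta)/(3d+1)\in(0,1)$. Condition \ref{S2} holds because $\beta/d<\chi$. Hence $\log T_n\sim\log n$, and $\log(R_t/t)\asymp(\log t)^\chi$ almost surely. For $\beta=-(d+1)/2$ the theorem gives $\log(n/T_n)\asymp(\log\log n)^{(d+1)/(3d+1)}$ with probability tending to one.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
By \ref{S2}, $yU'(y)=(yH(y)^{1/d}/U(y))^q/(q+1)\le A^q$ for almost all large $y$. Thus
\begin{equation}\label{eq:Ulip}
U(y')\le U(y)+A^q\log(y'/y)\qquad\text{for large }y\le y'.
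\end{equation}
Take $u=MU(n)$ with $M=2A\varepsilon_0^{-1/d}$. Then $u\to\infty$, and \eqref{eq:Ulip} gives $U(un)\sim U(n)$ and $U(u)=o(U(n))$. For large $n$ and $1\le r\le n$,
\[
r^dH(ur)\le(AU(un)/u)^d\le\varepsilon_0.
\]
So \eqref{eq:sparse} holds, and
\[
\Lambda(u,n)=u^{-q}\bigl(I(un)-I(u)\bigr)\sim M^{-q}U(n).
\]
Proposition~\ref{prop:upper} and Markov's inequality give $\PP(T_n>ne^{-cU(n)},\,\eta(0)\ge1)\le Ce^{-cU(n)}$.

Since $U(n)=O(\log n)$, Proposition~\ref{prop:lower} applies with $J=\lfloor c'\sqrt{U(n)}\rfloor$ for a small $c'$. It gives $\PP(T_n<ne^{-CU(n)})\le Ce^{-c\sqrt{U(n)}}$. This proves the first claim. Under the extra hypothesis both bounds are summable along $n=2^j$. The second claim then follows from the monotonicity of $T_n$ and \eqref{eq:Ulip}.
\end{proof}

\section{Frog model on the line}\label{sec:line}

So far all flights were made at one speed, which loses a constant factor in the exponent. In dimension one we recover the constant by letting the speed depend on the scale.

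\begin{assumption}\label{ass:line}
We have $d=1$ and $H(y)\sim\lambda(\log y)^\beta/y$, where $\lambda>0$ and $-1<\beta\le1$.
\end{assumption}

Suppose that distance $r$ is normally covered at speed $e^{V(r)}$. A flight of length $r$ is then useful only if $\log\eta$ exceeds about $rV(r)$. This suggests the equation $V'(r)\approx H(rV(r))$, which leads us to define
\[
V(r)=\sqrt{\frac{2\lambda}{1+\beta}}\,(\log r)^{(1+\beta)/2},\qquad \theta=\lim_{r\to\infty}rV'(r)=\begin{cases}0,&\beta<1,\\ \sqrt\lambda,&\beta=1.\end{cases}
\]

\begin{theorem}\label{thm:line}
Let Assumption~\ref{ass:line} hold. If $\theta>1$, the process explodes almost surely. If $\theta\le1$, then
\[
\lim_{n\to\infty}\frac{\log(n/T_n)}{V(n)}=1\qquad\text{almost surely}.
\]
In particular, $R_t=t^{1/(1-\sqrt\lambda)+o(1)}$ if $\beta=1$ and $\lambda<1$, and $R_t=t\,e^{(1+o(1))V(t)}$ if $\beta<1$.
\end{theorem}

Put $g(r)=re^{-V(r)}$. Let $\rho_x^\pm$ be the largest integer $r\ge1$ with $\tau(x,x\pm r)\le g(r)$, and $0$ if there is none. In this section $\rho_x=\rho_x^+\vee\rho_x^-$. Define
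\[
Q_j=\prod_{i=1}^j\PP(\rho_0<i),\qquad G(r)=\sum_{j=0}^{r-1}Q_j,
\]
and define $Q_j^+$ and $G^+(r)$ in the same way from $\rho_0^+$. These products are the probabilities that a site is left uncovered in Lamperti's interval model \cite{Lamperti}, which was applied to frogs in \cite{BK}. The following lemma is proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:radii}
We have $\PP(\rho_0\ge r)\sim V'(r)$. The sequence $Q_j$ is positive and regularly varying with index $-\theta$, and $\log Q_j\sim-V(j)$. Moreover:
\begin{enumerate}[(a),leftmargin=*]
\item if $\theta\le1$, then $G(r)=re^{-(1+o(1))V(r)}$;
\item if $\theta<1$, then $G(r)\asymp rQ_r$;
\item if $\theta>1$, then $\sum_{j\ge r}Q_j\le CrQ_r$ for $r\ge1$.
\end{enumerate}
The same statements hold for $\rho_0^+$, $Q^+$ and $G^+$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:line}, upper bound and explosion]
The walks make nearest-neighbour steps, so $T(0,x)$ is non-decreasing in $x\ge0$. Let $W_x=T(0,x+1)-T(0,x)<\infty$. If $0\le z\le x$ is occupied, then $W_x\le T(z,x+1)$. Almost surely, for large $x$ there is such a $z$ within distance $(\log x)^2$ of $x$. By Theorem~\ref{thm:ampr} and the Borel--Cantelli lemma,
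\begin{equation}\label{eq:W}
\max_{0\le x<n}W_x\le(\log n)^C\qquad\text{for all large }n .
\end{equation}

Call $x\ge0$ \emph{dry} if $z+\rho_z^+\le x$ for all $0\le z\le x$. Call it a \emph{record} if $\rho_x^+\ge1$ and $z+\rho_z^+<x+\rho_x^+$ for all $0\le z<x$. We claim that
\begin{equation}\label{eq:records}
T_n\le T(0,n)\le\sum_{\text{records }x<n}g(\rho_x^+)+\sum_{\text{dry }x<n}W_x .
\end{equation}
This follows by induction on $n$. If $n-1$ is dry, use $T(0,n)=T(0,n-1)+W_{n-1}$. Otherwise the least $x\ge0$ with $x+\rho_x^+\ge n$ is a record smaller than $n$, and $T(0,n)\le T(0,x)+g(\rho_x^+)$.

By independence, for $r\ge1$,
\[
\PP(x\text{ is dry})=Q^+_{x+1},\qquad \PP(x\text{ is a record},\ \rho_x^+=r)=\PP(\rho_0^+=r)\,Q^+_{r+x}/Q^+_r .
\]
Let $\theta>1$, so that $g(r)=r^{1-\theta}$. By Lemma~\ref{lem:radii}(c) there are finitely many dry sites, and
\[
\EE\sum_{\text{records }x}g(\rho_x^+)\le C\sum_{r\ge1}\PP(\rho_0^+=r)\,r^{2-\theta}.
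\]
This is finite because $2-\theta<1$ and $\PP(\rho_0^+\ge r)\le C/r$. By \eqref{eq:records} the process explodes.

Let $\theta\le1$, $n=2^k$ and $n'=n(\log n)^3$. Almost surely $\max_{0\le x<n}\rho_x^+\le n'$ for large $k$. Uniformly in $r\le n'$ we have $g(r)/Q_r^+\le re^{o(V(n))}$. Therefore
\[
\EE\sum_{\text{records }x<n}g(\rho_x^+)\mathbf 1\{\rho_x^+\le n'\}\le e^{o(V(n))}G^+(n)\sum_{r\le n'}r\,\PP(\rho_0^+=r)\le ne^{-(1+o(1))V(n)},
\]
since the sum over $r$ is $O(V(n))$. The expected number of dry sites below $n$ is at most $G^+(n)$. By Markov's inequality and the Borel--Cantelli lemma, both quantities are eventually at most $k^2$ times these bounds. Powers of $\log n$ are $e^{o(V(n))}$, so \eqref{eq:W} and \eqref{eq:records} give $T_n\le ne^{-(1+o(1))V(n)}$. Monotonicity extends this to all $n$.
\end{proof}

For the lower bound we show that many sites are not covered by any fast flight. They are so spread out that slower flights cannot pass over all of them cheaply. This is a discrete form of the mass distribution principle.

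\begin{proof}[Proof of Theorem~\ref{thm:line}, lower bound]
If $\theta=1$, then $V(n)=\log n$ and it is enough that $T_n\ge T_1>0$. Let $\theta<1$, and let $m$ be a large power of $2$. Call $x\in(-m,m)$ a \emph{right barrier} if $z+\rho_z\le x$ for all $z\in(-m,x]$. The probability that given sites $x_1<\dots<x_k$ are all right barriers is
\begin{equation}\label{eq:barriers}
Q_{x_1+m}\,Q_{x_2-x_1}\cdots Q_{x_k-x_{k-1}} .
\end{equation}
Let $N^+$ be the number of right barriers in $[m/2,m)$. Define left barriers and $N^-$ by symmetry.

By \eqref{eq:barriers} and Lemma~\ref{lem:radii},
\[
\EE N^+\ge mQ_{2m}/2\ge cG(m),\qquad \EE(N^+)^2\le2G(m)\,\EE N^+ .
\]
The Paley--Zygmund inequality gives $\PP(N^+\ge cG(m))\ge c$. Both $N^+$ and $N^-$ are non-increasing functions of the independent variables $\rho_z$. By Harris's inequality there is $p>0$, not depending on $m$, such that
\begin{equation}\label{eq:many}
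\PP\bigl(N^+\wedge N^-\ge cG(m)\bigr)\ge2p .
\end{equation}

Let $N$ be the number of right barriers among $r$ given consecutive sites of $(-m,m)$. By \eqref{eq:barriers}, $\EE\binom Nk\le G(r)^k$, so $\EE(1+1/(2G(r)))^N\le2$. As $G(r)\ge1$, this gives $\PP(N>10G(r)\log m)\le2m^{-4}$. There are at most $4m^2$ intervals. So, with probability at least $p$, the event in \eqref{eq:many} occurs and every interval of $r$ sites contains at most $10G(r)\log m$ barriers of each kind, for every $r$.

On this event consider a chain as in the definition of $\cC(m,t)$. By symmetry, and by shortening its last link, we may assume that it ends at $m$. Each right barrier $x\in[m/2,m)$ satisfies $x_i\le x<x_{i+1}$ for some $i$. Such a link has length $r>\rho_{x_i}$, so it takes time more than $g(r)$. It passes at most $10G(r)\log m$ barriers. The duration of the chain is therefore at least
\[
\frac{cG(m)}{10\log m}\,\min_{1\le r\le2m}\frac{g(r)}{G(r)}=me^{-(1+o(1))V(m)} .
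\]
Hence, for fixed $\varepsilon>0$ and large $m$, we have $\PP(\cC(m,me^{-(1+\varepsilon)V(m)}))\le1-p$.

Now take $n=2^k$, $J=\lfloor V(n)^{1/3}\rfloor$, $m_0=n2^{-J^2}$ and $t=m_0e^{-(1+\varepsilon)V(n)}$ in Lemma~\ref{lem:annuli}. We have just checked its first hypothesis. For the second, note that $t\le g(m_j/4)$. So $\tau(0,y)\le t$ with $|y|\ge m_j/4$ forces $\rho_0\ge m_j/4$, which has probability at most $C/m_j$. Thus $\PP(T_n<t)\le Ce^{-cJ}$, which is summable in $k$. Since $J^2=o(V(n))$ and $\varepsilon$ is arbitrary, $T_n\ge ne^{-(1+o(1))V(n)}$ along powers of $2$, and hence for all $n$.
\end{proof}

\section{Frog model with very heavy tails}\label{sec:explosion}

We return to general $d$. Put
\[
\underline\lambda(\mu)=\liminf_{y\to\infty}\Bigl(\frac y{\log y}\Bigr)^dH(y),\qquad \overline\lambda(\mu)=\limsup_{y\to\infty}\Bigl(\frac y{\log y}\Bigr)^dH(y).
\]

\begin{theorem}\label{thm:explosion}
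For every $d\ge1$ there is $\lambda_c(d)\in(0,\infty)$ with the following property. If $\overline\lambda(\mu)<\lambda_c(d)$, then almost surely there is no explosion. If $\underline\lambda(\mu)>\lambda_c(d)$, then the process explodes almost surely. Moreover, $\lambda_c(1)=1$.
\end{theorem}

An exploding chain may use sites with few frogs infinitely often, so it is not obvious that only the tail of $\mu$ matters. We deal with this by treating a lucky frog as though it came from a larger colony.

\begin{lemma}\label{lem:compare}
Suppose that the model with law $\mu$ explodes with positive probability and that $\overline\lambda(\mu)<\underline\lambda(\mu')$. Then the model with law $\mu'$ explodes almost surely.
\end{lemma}

\begin{proof}
Call an infinite sequence of distinct sites with finite total duration a \emph{ray}. If $\lim T_n<t$, the chains from $0$ of duration at most $t$ form an infinite, locally finite tree. So there is a ray, by K\"onig's lemma. Conversely, a ray anywhere implies explosion when $\eta(0)\ge1$, by Theorem~\ref{thm:ampr}. The existence of a ray is translation invariant and so has probability $0$ or $1$. Thus the $\mu$-model has a ray almost surely, and we must produce one in the $\mu'$-model. Primes will refer to that model.

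Write $\ell=|z-x|_1$ and $\varphi(\ell,y)=\ell e^{-y/\ell}$. For $\varepsilon\in(0,1)$ define, with $\sup\emptyset=0$,
\begin{align*}
X_x&=\sup\{\ell\log(\ell/\tau(x,z)):\ z\ne x,\ \tau(x,z)\le\varepsilon\},\\
Y_x&=\sup\{y>0:\ \tau'(x,z)\le\varphi(\ell,y)\text{ for all }z\ne x\text{ with }\varphi(\ell,y)\le1\}.
\end{align*}
The property defining $Y_x$ holds for all $0<y<Y_x$. If $z\neq x$ and $\tau(x,z)\le\varepsilon$, then $X_x>0$ and $\varphi(\ell,X_x)\le\tau(x,z)<1$. Letting $y\uparrow X_x$, we see that
\begin{equation}\label{eq:dominate}
X_x\le Y_x\ \text{ and }\ \tau(x,z)\le\varepsilon\quad\Longrightarrow\quad\tau'(x,z)\le\tau(x,z).
\end{equation}

Fix $\delta\in(0,1)$. If $X_0>y$, some frog at $0$ makes $\ell$ jumps by time $1\wedge\varphi(\ell,y)$ for some $\ell\ge1$. By Lemma~\ref{lem:flight}(a), a given frog does so with probability at most
\[
\sum_{\ell\ge1}\min\{(e/\ell)^\ell,e^{\ell-y}\}\le e^{-y+o(y)},
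\]
as one sees by splitting the sum at $y/\sqrt{\log y}$. So for large $y$, uniformly in $\varepsilon$,
\[
\PP(X_0>y)\le H((1-\delta)y)+e^{-\delta y/2}.
\]
Next, $\varphi(\ell,y)\le1$ means $\ell\log\ell\le y$, so that $\ell=o(y)$. By Lemma~\ref{lem:flight}(a), a given frog then visits $z$ by time $\varphi(\ell,y)$ with probability at least $e^{-y-o(y)}$. There are $O(y^d)$ such targets $z$. So for large $y$,
\[
\PP(Y_0\ge y)\ge(1-\delta)\,\PP(\log\eta'>(1+\delta)y).
\]

Since $\overline\lambda(\mu)<\underline\lambda(\mu')$, we can choose $\delta$ and $y_0$, independently of $\varepsilon$, so that $\PP(X_0>y)\le\PP(Y_0\ge y)$ for $y\ge y_0$ and $\PP(Y_0\ge y_0)>0$. As $\PP(X_0>0)\to0$ when $\varepsilon\to0$, the inequality holds for all $y>0$ once $\varepsilon$ is small. Hence $Y_0$ dominates $X_0$ stochastically.

Couple the two models independently at each site so that $X_x\le Y_x$ for all $x$. All but finitely many links of a ray of the $\mu$-model take time at most $\varepsilon$. By \eqref{eq:dominate}, a tail of this ray is a ray of the $\mu'$-model.
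\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
Let $\lambda_c(d)$ be the infimum of $\overline\lambda(\mu)$ over the laws that explode with positive probability. The two implications follow from this definition and Lemma~\ref{lem:compare}. Theorem~\ref{thm:line} with $\beta=1$ then gives $\lambda_c(1)=1$. It remains to show that $0<\lambda_c(d)<\infty$.

Suppose that $\overline\lambda(\mu)<\lambda$, and take $u=(\log n)/(8C_*)$. For large $n$ and $1\le r\le n$ we have $\log(ur)\le2\log n$, and so $r^dH(ur)\le\lambda(16C_*)^d$. If $\lambda$ is small enough, depending only on $d$, then \eqref{eq:sparse} holds and $C_*\Lambda(u,n)\le(\log n)/8$. Proposition~\ref{prop:lower} with $J=\lfloor(\log n)^{1/3}\rfloor$ gives $\PP(T_n<\sqrt n)\to0$. So there is no explosion, and $\lambda_c(d)>0$.

Now take a law with $H(y)\sim\lambda(\log y/y)^d$. Let $z$ be a site with $|z|_1=n$ large. For $1\le i\le\frac12\log_4n$, put $a_i=4^{-i}n\ge\sqrt n$ and
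\[
S_i=\{x\in\ZZ^d:\ |x-(1-4^{-i})z|_1\le a_i/2\}.
\]
Each $x\in S_i$ satisfies $|x|_1<n$ and $a_i/2\le|x-z|_1\le3a_i/2$. The sets $S_i$ are therefore disjoint, and $S_i$ has at least $ca_i^d$ elements.

Apply Lemma~\ref{lem:flight}(b) with $r=2a_i$ and $w=3\log n$. For $x\in S_i$ it gives
\[
\PP(\tau(x,z)\le n^{-2})\ge\tfrac12H(8a_i\log n)\ge c\lambda a_i^{-d},
\]
with $c=c(d)$. These events are independent for different $x$, so the probability that none of them occurs is at most $n^{-c\lambda}$. For large $\lambda$ this is summable over $z$. Hence, almost surely, for all large $n$,
\[
\max_{|z|_1\le n}T(0,z)\le\max_{|x|_1\le n-1}T(0,x)+n^{-2}.
\]
These maxima are finite by Theorem~\ref{thm:ampr}. So the whole lattice is visited in finite time, and $\lambda_c(d)<\infty$.
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove here the three lemmas that were postponed.

\begin{proof}[Proof of Lemma~\ref{lem:annuli}]
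Let $F_j$ be the event that $\tau(x,y)\le t$ for some $x,y$ with $|x|<m_{j-1}$ and $|y-x|\ge m_j/4$. Then $\PP(F_j)\le(3m_{j-1})^dAm_j^{-d}\le3^dA2^{-J}$.

Let $\cC_j$ be the event that $\cC(m_j,t)$ is realized by a chain whose sites, apart from the last, lie in $\{m_{j-1}\le|x|<m_j\}$. These events depend on the frogs of disjoint sets of sites, so they are independent.

Suppose that $T_n<t$ and that no $F_j$ occurs. Take a chain of duration at most $t$ from $0$ to $\{|x|\ge n\}$, and fix $j$. Let $l$ be the first index with $|x_l|\ge m_j$, and let $i<l$ be the last earlier index with $|x_i|<m_{j-1}$. Then $|x_{i+1}|<m_{j-1}+m_j/4\le m_j/2$, so $x_{i+1},\dots,x_l$ realizes $\cC_j$. Thus all the $\cC_j$ occur, which has probability at most $(1-p)^J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Theorem~\ref{thm:ampr}, applied to the Bernoulli configuration of base sites, gives
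\[
\EE[T^\circ(w,w')^4;\ w\text{ is a base site}]\le C(1+|w-w'|)^{16}.
\]
Also $\PP(|x^*-x|\ge r)\le Ce^{-cr}$ uniformly in $x$. For $|x-y|\le1$, the Cauchy--Schwarz inequality yields
\[
\EE\,T^\circ(x^*,y^*)^2\le C\sum_{w,w'}\PP(x^*=w,\,y^*=w')^{1/2}(1+|w-w'|)^8\le C .
\]
The first bound follows by cutting a segment into pieces of length at most one and using Minkowski's inequality. The other two bounds follow from the same computation with a single sum. For the last one, Theorem~\ref{thm:ampr} is applied to $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radii}]
By Lemma~\ref{lem:flight}(b), $\PP(\rho_0^+\ge r)\ge(1-o(1))H(r(V(r)+b))$. By Lemma~\ref{lem:flight}(a) and the monotonicity of $V$, for large $r$,
\[
\PP(\rho_0\ge r)\le H(r(V(r)-2))+e^{r(V(r)-2)}\sum_{\ell\ge r}e^{-\ell(V(\ell)-1)}\le H(r(V(r)-2))+2e^{-r}.
\]
Both bounds are asymptotic to $\lambda(\log r)^\beta/(rV(r))=V'(r)$. Since $\rho_0^+\le\rho_0$, this gives the tails of both variables.

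To see that $\PP(\rho_0=0)>0$, condition on $\eta(0)=N$, where $\mu(N)>0$. Choose $r_0\ge2$ with $N\sum_{\ell\ge r_0}e^{-\ell(V(\ell)-1)}\le1/2$. With positive probability no frog at $0$ jumps up to time $\max_{r<r_0}g(r)$. Conditioning on this only delays the walks, so $\rho_0=0$ then has conditional probability at least $1/2$.

Thus $Q_j>0$ and $\log(Q_j/Q_{j-1})\sim-V'(j)$. Summing gives $\log Q_j\sim-V(j)$ and $Q_{\lfloor aj\rfloor}/Q_j\to a^{-\theta}$ for every $a>0$. Karamata's theorem \cite[Section 1.5]{BGT} gives $G(r)\sim rQ_r/(1-\theta)$ for $\theta<1$, and $\sum_{j\ge r}Q_j\sim rQ_r/(\theta-1)$ for $\theta>1$. For $\theta=1$ we have $V(r)=\log r$ and $Q_j=j^{-1+o(1)}$, so $G(r)=r^{o(1)}$. This proves (a)--(c). The argument for $Q^+$ and $G^+$ is identical.
\end{proof}

\end{document}
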